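\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Nf}{N_{\mathrm{factor}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}

\title{Exact Kahn--Lov\'asz inequalities for graph factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Hamiltonian graph $F$, Lee recently bounded the number of $F$-factors of an $n$-vertex graph in terms of its degrees, with a loss of $(1+\ve)^n$. We prove the exact inequality for all host graphs whose minimum degree exceeds a constant depending on $F$. Equality holds only for disjoint unions of cliques if $F$ is not bipartite, and only for disjoint unions of balanced complete bipartite graphs if it is. For clique factors, our inequality needs no degree condition.

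We also remove the Hamiltonicity hypothesis. For every connected $F$ we prove a Kahn--Lov\'asz inequality with the best possible exponential constant, which is given by a variational formula. This constant agrees with Lee's whenever $F$ has a Hamilton path or is vertex-transitive. Lee conjectured that it does so whenever $F$ has a perfect fractional matching, and we disprove this conjecture.
\end{abstract}

\tableofcontents

\section{Introduction}

How many perfect matchings can a graph with prescribed degrees have? For bipartite graphs this is a question about permanents, raised by Minc and answered by Br\'egman~\cite{Bregman}. Kahn and Lov\'asz settled the general case in unpublished work, and proofs appear in~\cite{AF,CR}. Write $\Nf(F;G)$ for the number of \emph{$F$-factors} of $G$, that is, spanning subgraphs all of whose components are copies of $F$.

\begin{theorem}[Kahn--Lov\'asz]\label{thm:KL}
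Every graph $G$ without isolated vertices satisfies
\[
\Nf(K_2;G)\le\prod_{v\in V(G)}(d(v)!)^{\frac1{2d(v)}}.
\]
\end{theorem}

This inequality is exact, since every disjoint union of graphs $K_{d,d}$ attains it. Lee~\cite{Lee} found an asymptotic counterpart for larger graphs $F$. From now on, $F$ is a connected graph on $k\ge2$ vertices.

\begin{theorem}[{Lee~\cite[Theorem 1.4]{Lee}}]\label{thm:Lee}
If $F$ is Hamiltonian, then for each $\ve>0$ there is $C$ such that every $n$-vertex graph $G$ satisfies
\begin{equation}\label{eq:Lee}
\Nf(F;G)\le\left(\frac{(1+\ve)k}{|\Aut(F)|}\right)^{n/k}\prod_{v\in V(G)}\left(\frac{d(v)+C}{e}\right)^{1-1/k}.
\end{equation}
\end{theorem}

Let $N_F(n,m)$ be the largest value of $\Nf(F;G)$ over graphs with $n$ vertices and $m$ edges. Theorem~\ref{thm:Lee} gives an upper bound on $N_F(n,m)$, which Lee extended to connected graphs spanned by two disjoint cycles of the same length. For arbitrary connected $F$, Lee proved \eqref{eq:Lee} with $1+\ve$ replaced by a constant that is at least $(k/2)^{k-1}$. Lee asked for the value of $N_F(n,m)$ up to a subexponential factor~\cite[Problem 6.1]{Lee}, and conjectured that Theorem~\ref{thm:Lee} extends to all connected graphs with a perfect fractional matching~\cite[Conjecture 6.2]{Lee}.

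\subsection{Main results}

Our first theorem is the exact form of Theorem~\ref{thm:Lee}. With $x!=\Gamma(x+1)$, put
\[
f_1(d)=\left(\frac{(d+1)!}{\left(\frac{d+1}k\right)!\;k^{(d+1)/k}}\right)^{\frac1{d+1}},\qquad
f_2(d)=\left(\frac{(d!)^2}{\left(\frac{2d}k\right)!\;(k/2)^{2d/k}}\right)^{\frac1{2d}}.
\]
These functions come from counting $F$-factors in $K_{d+1}$ and in $K_{d,d}$.

\begin{theorem}\label{thm:exact}
For every $k\ge3$ there is $d_0$ with the following property. Let $F$ be a Hamiltonian graph on $k$ vertices, and let $f=f_2$ if $F$ is bipartite and $f=f_1$ otherwise. Every $n$-vertex graph $G$ of minimum degree at least $d_0$ satisfies
\begin{equation}\label{eq:exact}
\Nf(F;G)\le\left(\frac{k}{|\Aut(F)|}\right)^{n/k}\prod_{v\in V(G)}f(d(v)).
\end{equation}
Equality holds if and only if every component of $G$ has order divisible by $k$ and is a balanced complete bipartite graph (for bipartite $F$) or a clique (for non-bipartite $F$).
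\end{theorem}

Some degree condition is necessary, as \eqref{eq:exact} fails for $F=C_4$ and $G=K_4$. When only the number of edges is prescribed, a large average degree suffices.

\begin{corollary}\label{cor:exact}
Let $F$ be Hamiltonian with $k\ge3$, and let $d$ be sufficiently large in terms of $k$. Put $K=K_{d,d}$ if $F$ is bipartite and $K=K_{d+1}$ otherwise. Suppose that $k$ divides $|V(K)|$ and $|V(K)|$ divides $n$. Then a disjoint union of copies of $K$ is the only graph attaining $N_F(n,dn/2)$.
\end{corollary}

For cliques, the inequality holds in every host graph.

\begin{theorem}\label{thm:clique}
For $F=K_k$ with $k\ge3$, inequality \eqref{eq:exact} holds with $f=f_1$ for every graph $G$.
\end{theorem}

We next consider arbitrary connected $F$, with vertex set $[k]$. A \emph{template} is a pair $(R,X)$, where $R$ is a finite graph, possibly with loops, and $X=(X_1,\dots,X_k)$ is a random homomorphism from $F$ to $R$ with any distribution. Let $\lambda$ be the average of the laws of $X_1,\dots,X_k$. We discard vertices of $R$ outside the support of $\lambda$. With $H$ denoting entropy, set
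\begin{align*}
\Phi(R,X)&=H(X)-kH(\lambda)-(k-1)\sum_v\lambda(v)\log\lambda(N_R(v)),\\
\Phi'(R,X)&=H(X)-kH(\lambda)-(k-1)\log\sum_v\lambda(v)\lambda(N_R(v)).
\end{align*}
Define $\kappa(F)=\sup e^{\Phi}$ and $\kappa'(F)=\sup e^{\Phi'}$, the suprema being over all templates. A single looped vertex and Jensen's inequality show that $1\le\kappa'(F)\le\kappa(F)$. Let $\beta(d)$ be the geometric mean of the integers from $\min\{d,k-1\}$ to $d$, so that $\beta(d)=d/e+O(\log d)$ for $d\ge2$.

\begin{theorem}\label{thm:general}
Let $F$ be any connected graph on $k\ge2$ vertices.
\begin{enumerate}[(i)]
\item Every $n$-vertex graph $G$ satisfies
\[
\Nf(F;G)\le\left(\frac{\kappa(F)\,k}{|\Aut(F)|}\right)^{n/k}\prod_{v\in V(G)}\beta(d(v))^{1-1/k}.
\]
No smaller constant can replace $\kappa(F)$, even for hosts of large minimum degree. The conclusion of Theorem~\ref{thm:Lee} holds for $F$ if and only if $\kappa(F)=1$.
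\item If $k\mid n$, $m/n\to\infty$ and $m=o(n^2)$, then
\[
N_F(n,m)=e^{o(n)}\left(\frac{\kappa'(F)\,k}{|\Aut(F)|}\right)^{n/k}\left(\frac{2m}{en}\right)^{(1-1/k)n}.
\]
\end{enumerate}
\end{theorem}

Part (ii) answers Lee's problem, in variational form, in the stated range. Our last theorem evaluates or estimates the constants. Let $\mathcal P(F)\subseteq\mathbb R^k$ be the set of vectors of expected degrees of random spanning trees of $F$, over all distributions, and put
\[
\tau(F)=\min_{x\in\mathcal P(F)}\prod_{i\in[k]}x_i^{x_i}.
\]

\begin{theorem}\label{thm:values}
Let $F$ be a connected graph on $k\ge2$ vertices.
\begin{enumerate}[(i)]
\item If some $x\in\mathcal P(F)$ has all coordinates at most $2$, then $\kappa(F)=\kappa'(F)=1$.
\item If $F=K_{a,b}$ and $\theta=(a-b)/k$, then
\[
\log\kappa(F)=\max_{0\le y\le1}\sum_{r\ge1}\frac{(4r(k-1)+1)\theta^{2r}-1}{2r(2r-1)}\,y^{2r}.
\]
In particular, $\kappa(K_{a,b})=1$ if and only if $(4k-3)\theta^2\le1$.
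\item We always have $64^{-k}\tau(F)\le\kappa'(F)\le\kappa(F)\le e\,\tau(F)$.
\end{enumerate}
\end{theorem}

The condition in (i) is closely related to Devriendt's notion of a resistance nonnegative graph~\cite{Dev}. It holds for every graph with a Hamilton path, hence for both of Lee's classes. The uniform spanning tree shows that it also holds for every connected vertex-transitive graph. For $F=K_2$, Theorem~\ref{thm:general}(i) is therefore precisely Theorem~\ref{thm:KL}.

The number $2$ in (i) is best possible. Indeed, for fixed $\delta>0$, large $a$ and $b=\lceil(1+\delta)a\rceil$, the uniform spanning tree of $K_{a,b}$ has expected degrees at most $2+\delta$, while $\kappa(K_{a,b})>1$ by (ii). Part (iii) determines the contribution per vertex, $\kappa(F)^{1/k}$, up to an absolute constant factor for all $F$.

Let $S_r$ be the tree on $k=2r+2$ vertices obtained by attaching a pendant edge to each vertex of $K_{1,r}$. It has a perfect matching.

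\begin{corollary}\label{cor:false}
Conjecture 6.2 of~\cite{Lee} is false. We have $\kappa(S_3)>1$, and $\kappa(S_r)\ge64^{-k}(k/2)^{k/2}$ for all $r$.
\end{corollary}

\subsection{High-level overview}

We expose the copies of $F$ in a uniformly random factor one at a time, in random order. At each stage, the next copy covers all remaining vertices with the same probability. It thus forms a template with uniform $\lambda$, which leads directly to Theorem~\ref{thm:general}. This exposure adapts the proofs of Br\'egman's theorem by Schrijver~\cite{Sch} and Radhakrishnan~\cite{Rad}. Related arguments for hypergraph matchings appear in~\cite{Luria,Subcube}, and the entropy of fractional matchings is used for counting in~\cite{CK,KSW}.

For Theorem~\ref{thm:exact}, we read the next copy along a Hamilton cycle and compare it with a greedy random path. This bounds the logarithm of the number of factors by a sum of vertex terms minus a sum of relative entropies. The term of a vertex of degree $d$ can exceed $\log f(d)$, but only by $O(q\log d/d)$, where $q$ measures how far the surroundings of the vertex are from being complete or complete bipartite. A stability lemma bounds the sum of the quantities $q$ by a constant times the sum of the relative entropies. It has no additive error, so for large degrees the excess is absorbed completely.

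\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and estimates, and Section~\ref{sec:lower} gives the constructions. Section~\ref{sec:upper} proves the counting inequalities. Section~\ref{sec:values} completes the proof of Theorem~\ref{thm:values}, and Section~\ref{sec:end} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural, $(x)_t$ is the falling factorial, and constants in $O(\cdot)$ depend only on $k$. We abbreviate $S\cup\{v\}$ to $S+v$. For a graph $G$ on $n=pk$ vertices, let $\Emb(p\cdot F;G)$ be the set of injective homomorphisms into $G$ from the disjoint union of $p$ copies of $F$. We work with
\[
Z(G)=\frac{|\Emb(p\cdot F;G)|}{p!\,k^p},\qquad\text{so that}\qquad
\Nf(F;G)=\left(\frac k{|\Aut(F)|}\right)^pZ(G).
\]
As $F$ is connected, $Z$ is multiplicative over disjoint unions of graphs whose orders are divisible by $k$.

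\subsection{Entropy basics}

For distributions on a finite set, $H(\mu)=-\sum\mu\log\mu$ and $D(\mu\|\nu)=\sum\mu\log(\mu/\nu)$. A random variable may stand for its law. We use the chain rule, the concavity of $H$, and the nonnegativity and convexity of $D$. We also use \emph{data processing}: applying the same, possibly random, map to $\mu$ and $\nu$ does not increase $D(\mu\|\nu)$. See~\cite{CT} for these facts. Jensen's inequality gives, for real $h$ and for positive weights $w$ on a set $S$ supporting $\mu$,
\begin{equation}\label{eq:gibbs}
\E_\mu h\le D(\mu\|\nu)+\log\E_\nu e^h,\qquad
H(\mu)\le-\E_\mu\log w+\sum_{v\in S}w(v)-1.
\end{equation}

\subsection{Factorial estimates}

Write $g_i=\log f_i$ and $\gamma(x)=\log(x!)/x$. Then
\[
g_1(x-1)=\gamma(x)-\frac{\gamma(x/k)+\log k}k,\qquad
g_2(x)=\gamma(x)-\frac{\gamma(2x/k)+\log(k/2)}k.
\]
Stirling's series and its derivatives give, for large $x$,
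\begin{equation}\label{eq:stirling}
\begin{gathered}
g_1(x)=\Big(1-\frac1k\Big)\log\frac xe+O\Big(\frac1x\Big),\qquad
g_2(x)=g_1(x)+\frac{\log x}{4x}+O\Big(\frac1x\Big),\\
g_i'(x)=\frac{1-1/k}x+O\Big(\frac{\log x}{x^2}\Big),\qquad g_i''(x)<0.
\end{gathered}
\end{equation}
If $A$ is uniform on $\{0,\dots,r\}$, then expanding the factorials gives
\begin{equation}\label{eq:ideal}
\begin{aligned}
g_1(k(r+1)-1)&=\frac1k\sum_{t=1}^{k-1}\E\log(t+kA),\\
g_2(k(r+1)/2)&=\frac1k\sum_{t=1}^{k-1}\E\log(\lceil t/2\rceil+kA/2)\qquad(k\text{ even}).
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:convex}
The sequence $g_1(x-1)-\sum_{i=1}^x1/i$, for $x=1,2,\dots$, is convex.
\end{proposition}

\begin{proof}
The digamma function $\Gamma'/\Gamma$ is concave on $(0,\infty)$, and hence so is $\gamma(x)=\int_0^1(\Gamma'/\Gamma)(1+tx)\,dt$. It therefore suffices to show that $\Delta=2\gamma(x)-\gamma(x-1)-\gamma(x+1)$ is at most $1/(x(x+1))$ for integers $x\ge2$. Stirling's lower bound gives $\log x-\gamma(x)\le1-5/(4x)$, since $\frac12\log(4\pi)>\frac54$. Thus
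\[
(x+1)\Delta=\frac{2(\log x-\gamma(x))}{x-1}-\log\Big(1+\frac1x\Big)
\le\frac2x-\frac1{2x(x-1)}-\frac1x+\frac1{2x^2}\le\frac1x.\qedhere
\]
\end{proof}

\section{Sharpness constructions}\label{sec:lower}

If $d+1=pk$, there are $(d+1)!$ embeddings of $p\cdot F$ in $K_{d+1}$. If $2d=pk$ and $F$ is bipartite and Hamiltonian, there are $2^p(d!)^2$ embeddings in $K_{d,d}$. In these cases,
\begin{equation}\label{eq:attained}
Z(K_{d+1})=f_1(d)^{d+1},\qquad Z(K_{d,d})=f_2(d)^{2d}.
\end{equation}
So the graphs described in Theorem~\ref{thm:exact} attain equality. For general $F$ we blow up templates.

\begin{proposition}\label{prop:blowup}
For every $0<c<\kappa(F)$ there are $N$-vertex graphs $G$, with $N\to\infty$ and minimum degree linear in $N$, such that $Z(G)\ge c^{N/k}\prod_v(d(v)/e)^{1-1/k}$. Moreover, the lower bound in Theorem~\ref{thm:general}(ii) holds.
\end{proposition}

\begin{proof}
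By continuity, it suffices to consider templates $(R,X)$ whose probabilities are rational, say with common denominator $Q$. For $N$ divisible by $kQ$, form $R[N]$ by replacing each vertex $v$ with a class of $\lambda(v)N$ vertices, each loop with a clique, and each other edge with a complete bipartite graph.

Let $p=N/k$. There are $e^{pH(X)-o(N)}$ sequences of $p$ homomorphisms $F\to R$ whose empirical distribution is the law of $X$. Each lifts to $\prod_v(\lambda(v)N)!$ embeddings of $p\cdot F$. By Stirling's formula,
\begin{equation}\label{eq:blowup}
\log Z(R[N])\ge\frac Nk\Big(H(X)-kH(\lambda)+(k-1)\log\frac Ne-o(1)\Big).
\end{equation}
Vertices in the class of $v$ have degree $N\lambda(N_R(v))$ or one less. Choosing a template with $\Phi>\log c$ proves the first assertion.

For the second, put $\rho=\sum_v\lambda(v)\lambda(N_R(v))$ and $d=2m/n$. Since $d\to\infty$ and $d=o(n)$, we can write $n=n_0+\sum_iN_i$, where $0\le n_0<kQ$ and the $N_i$ are multiples of $kQ$ with $(1-o(1))d/\rho\le N_i\le(d-1)/\rho$. Take the disjoint union of the graphs $R[N_i]$ and $n_0/k$ copies of $F$. Each $R[N_i]$ has average degree at most $\rho N_i\le d-1$, so for large $n$ we can add edges to reach exactly $m$. By \eqref{eq:blowup}, the resulting graph satisfies
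\[
\log Z\ge\frac nk\big(\Phi'(R,X)+(k-1)\log(d/e)-o(1)\big).
\]
Now take the supremum over templates.
\end{proof}

\begin{proposition}\label{prop:tau}
We have $\kappa'(F)\ge64^{-k}\tau(F)$.
\end{proposition}

\begin{proof}
Let $x\in\mathcal P(F)$ minimize $\sum_ix_i\log x_i$. The coordinate sum is constant on $\mathcal P(F)$, so differentiating towards the degree vector of any spanning tree $T$ gives
\begin{equation}\label{eq:optimal}
\sum_id_T(i)\log x_i\ge\log\tau(F).
\end{equation}
Put $t_i=\lfloor\log_2x_i\rfloor\ge0$ and $L=2\max_it_i$. Let $\pi_t$ be the proportion of indices $i$ with $t_i=t$. Then $\sum_t\pi_t2^t\le2$, and comparison with the distribution $2^{-t-1}$ gives $H(\pi)\le\sum_t\pi_t(t+1)\log2\le\log4$.

The vertices of $R$ are the pairs $(t,\omega)$ with $\pi_t>0$ and $\omega\in\{0,1\}^L$. Join $(t,\omega)$ and $(t',\omega')$ if $\omega$ and $\omega'$ agree in all coordinates $l>t+t'$. Let $X$ be uniform among homomorphisms of the form $X_i=(t_i,\omega_i)$. Each $\omega_i$ is uniform, so
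\[
H(\lambda)\le(L+2)\log2,\qquad
\sum_v\lambda(v)\lambda(N_R(v))=\sum_{t,t'}\pi_t\pi_{t'}2^{t+t'-L}\le2^{2-L}.
\]
Give each edge $ij$ of $F$ the weight $t_i+t_j$, and let $T$ be a spanning tree of minimum weight. Let $c_l$ count the components of the spanning subgraph formed by the edges of weight less than $l$. There are $2^{c_l}$ choices for the $l$th coordinates of the $\omega_i$, and $T$ has exactly $c_l-1$ edges of weight at least $l$. By \eqref{eq:optimal},
\[
H(X)=\sum_{l=1}^Lc_l\log2=\Big(L+\sum_id_T(i)t_i\Big)\log2\ge L\log2+\log\tau(F)-k\log4.
\]
Together, these estimates give $\Phi'(R,X)\ge\log\tau(F)-3k\log4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:false}]
By Proposition~\ref{prop:blowup}, inequality \eqref{eq:Lee} fails for every $C$ when $1+\ve<\kappa(F)$. The tree $S_r$ has a vertex of degree $k/2$, so the bound for general $r$ follows from Proposition~\ref{prop:tau}.

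For $S_3$, let $R$ be a path on three vertices with a loop at each. With probability $1-\delta$, let $X$ map all of $S_3$ to a uniformly chosen end of $R$. Otherwise, choose $X$ uniformly among the $\sum_i2^{d(i)}=36$ homomorphisms that send exactly one vertex to the middle. With $h$ denoting binary entropy,
\begin{align*}
\Phi&=h(\delta)+(1-\delta)\log2+\delta\log36-8h(\delta/8)-(8-\delta)\log2
-7\Big(1-\frac\delta8\Big)\log\frac{1+\delta/8}2\\
&=\delta\Big(\log\frac92-\frac78(1+\log2)\Big)+O(\delta^2).
\end{align*}
This is positive for small $\delta$, since $\log\frac92>1.5>\frac78(1+\log2)$.
\end{proof}

\section{Kahn--Lov\'asz theorems for $F$-factors}\label{sec:upper}

We may assume throughout that $G$ has an $F$-factor, so $n=pk$. Let $(\phi_1,\dots,\phi_p)$ be uniform in $\Emb(p\cdot F;G)$, where each $\phi_j$ embeds one copy of $F$. Let $M$ be the unordered set $\{\phi_1,\dots,\phi_p\}$. The images of the $\phi_j$ are called \emph{blocks}, and $B_v$ is the block containing $v$.

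Let $G_j$ be the graph induced by the first $j$ blocks. It is determined by the \emph{history} $\phi_{>j}=(\phi_{j+1},\dots,\phi_p)$. The chain rule gives
\begin{equation}\label{eq:chain}
\log Z(G)=\sum_{j=1}^p\big(H(\phi_j\mid\phi_{>j})-\log(jk)\big).
\end{equation}
Given $M$, the order of its members is uniform. Thus, given $M$ and $\phi_{>j}$, the embedding $\phi_j$ is uniform among the $j$ remaining members, and it covers each vertex of $G_j$ with probability $1/j$.

Given $M$ and $v$, choose $s\in[0,1]$ uniformly, and keep each block other than $B_v$ independently with probability $s$. Let $U_v$ be the number of neighbors of $v$ in kept blocks. We will use the fact that a $\mathrm{Bin}(r,s)$ variable $A$ with uniform $s$ is uniform on $\{0,\dots,r\}$, and that $\E[s\mid A]=(A+1)/(r+2)$.

\begin{lemma}\label{lem:average}
For any real functions $h_v$,
\[
\sum_{j=1}^p\E\bigg[\frac1{jk}\sum_{v\in V(G_j)}h_v\big(M,|N_{G_j}(v)\setminus B_v|\big)\bigg]=\frac1k\sum_{v\in V(G)}\E\,h_v(M,U_v).
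\]
\end{lemma}

\begin{proof}
Fix $M$ and $v$. We have $v\in V(G_j)$ with probability $j/p$. In that event, the other blocks of $G_j$ form a uniform $(j-1)$-subset of the $p-1$ blocks other than $B_v$. Each subset size therefore receives weight $1/(pk)$. The set of kept blocks also has uniform size and is uniform given its size, so the two sides agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

In this subsection, $F$ is Hamiltonian and $k\ge3$. We fix an oriented Hamilton cycle of $F$ and write $g=\log f$.

An \emph{open path} is a path on $k$ vertices whose ends are not adjacent. A set of at least three vertices is \emph{pure} if it induces a complete graph or a connected complete bipartite graph. These two \emph{types} exclude each other. A connected subset of a pure set, if it has at least three vertices, is pure of the same type. The next lemma is in the spirit of the description of randomly Hamiltonian graphs by Chartrand and Kronk~\cite{ChK}; see also~\cite{DT}.

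\begin{lemma}\label{lem:pure}
If a connected graph on more than $k$ vertices has a $k$-cycle and no open path, then its vertex set is pure.
\end{lemma}

\begin{proof}
First suppose that the vertices are those of a cycle $x_0\dots x_{k-1}$ and one more vertex $w$. If $w\sim x_i$, then the path $wx_ix_{i-1}\dots x_{i+2}$ shows that $w\sim x_{i+2}$. So either $w$ is adjacent to the whole cycle, or $k$ is even and its neighbors are exactly the alternate vertices. This applies to every $k$-cycle and its remaining vertex.

In the first case, replace any $x_i$ by $w$. Then $x_i$ has two consecutive neighbors on the new cycle, so it is adjacent to all other vertices. Hence the graph is complete.

In the second case, say that $w$ is adjacent to the $x_i$ with $i$ even. Replace any odd $x_i$ by $w$. As $x_i\not\sim w$, the neighbors of $x_i$ are also exactly the even vertices. So the graph contains $K_{k/2,k/2+1}$, and the larger side is independent. An edge in the smaller side would lie on a $k$-vertex path with both ends in the larger side, and this path would be open. Hence the graph is complete bipartite.

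Now let $S$ be a pure set containing a $k$-cycle, and let $w\notin S$ have a neighbor $v\in S$. Any $y\in S$ lies with $v$ on a $k$-cycle $C\subseteq S$. By the above, $C+w$ is pure, and it has the type of $S$. Thus $w$ is adjacent to all of $S$ if $S$ is complete, and exactly to the side containing $v$ otherwise. So $S+w$ is pure, and the lemma follows by induction.
\end{proof}

The \emph{greedy path} $W$ in a graph starts at a uniform vertex and repeatedly moves to a uniform unvisited neighbor. It stops when it has $k$ vertices or cannot move. In an $N$-vertex graph, every path $y=(y_1,\dots,y_k)$ satisfies
\begin{equation}\label{eq:greedy}
\Pr[W=y]=\frac1N\prod_{t=1}^{k-1}\frac1{|N(y_t)\setminus\{y_1,\dots,y_{t-1}\}|}.
\end{equation}
This lies between $1$ and $k^k$ times the probability of $y$ under simple random walk from a uniform vertex. Call a vertex set \emph{bad} if it contains an open path. We now prove the stability lemma.

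\begin{lemma}\label{lem:stability}
Let $Y=(Y_1,\dots,Y_k)$ be a random $k$-cycle, listed in cyclic order, in an $N$-vertex graph. Suppose that $Y_1$ is uniform and that $(Y_1,Y_2)$ and $(Y_2,Y_1)$ have the same law. Put $\Lambda=D(Y\|W)$, and let $C_v$ be the vertex set of $Y$ conditioned on $Y_1=v$. Then
\[
\frac1N\sum_v\frac1{d(v)^2}\sum_{u,u'\in N(v)}\Big(\Pr[C_v+u+u'\text{ is bad}]+\Pr[C_u+v+u'\text{ is bad}]\Big)=O(\Lambda).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: open paths and unequal degrees are rare.}
Since $Y$ is always a cycle, data processing shows that $W$ is a $k$-vertex path with adjacent ends with probability at least $e^{-\Lambda}\ge1-\Lambda$. Hence
\begin{equation}\label{eq:open}
\Pr[\text{a $(k-1)$-step simple random walk from a uniform vertex is an open path}]\le\Lambda.
\end{equation}
Let $\nu$ be the law of $(Y_1,Y_2)$. We use data processing, the symmetry of $\nu$ and $\log z\ge1-1/z$. With sums over ordered adjacent pairs, they give
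\begin{align*}
\Lambda&\ge\sum\nu(u,v)\log\big(N\nu(u,v)\sqrt{d(u)d(v)}\big)\\
&\ge1-\frac1N\sum\frac1{\sqrt{d(u)d(v)}}=\frac1{2N}\sum\big(d(u)^{-1/2}-d(v)^{-1/2}\big)^2.
\end{align*}
Call an edge \emph{skew} if the degrees of its ends differ by a factor greater than $4$. It follows that
\begin{equation}\label{eq:skew}
\frac1N\sum_{(u,v)\text{ skew}}\frac1{d(u)}\le8\Lambda.
\end{equation}

\emph{Step 2: tree-indexed walks are rarely bad.}
Let $T$ be a rooted tree with $k+2$ nodes. The \emph{$T$-walk} maps the root to a uniform vertex, and each child independently to a uniform neighbor of the image of its parent. It equals a given homomorphism $z$ with probability
\[
\frac1{N\,d(z_{\mathrm{root}})}\prod_{i\in V(T)}d(z_i)^{1-d_T(i)}.
\]
We claim that its image is bad with probability $O(\Lambda)$.

Suppose that $z$ maps some edge of $T$ to a skew edge, and choose such an edge $ii'$ with $i$ nearest to the root. Then $d(z_i)$ and $d(z_{\mathrm{root}})$ are within a bounded factor, so moving the root to $i$ changes the probability of $z$ by a bounded factor. With root $i$, the edge $ii'$ has a skew image with probability at most $8\Lambda$, by \eqref{eq:skew}. Summing over $(i,i')$ shows that these $z$ have total probability $O(\Lambda)$.

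For any other $z$, all degrees $d(z_i)$ are within a bounded factor. If the image is bad, choose nodes $i_1,\dots,i_k$ that are mapped to an open path. Extend the path $i_1\dots i_k$ by edges of $T$ to a tree $T'$ on $V(T)$, and root it at $i_1$. Then $z$ is a homomorphism of $T'$, and its probabilities under the $T$-walk and the $T'$-walk are within a bounded factor. There are boundedly many choices of $(T',i_1,\dots,i_k)$, and each contributes $O(\Lambda)$ by \eqref{eq:open}. This proves the claim.

\emph{Step 3: transfer to $Y$.}
For a $k$-vertex path $y$, let $h_1(y)$ be the probability that adding two independent uniform neighbors of $y_1$ gives a bad set. Define $h_2(y)$ in the same way, adding instead a two-step random walk from $y_1$. Set $h_1=h_2=0$ on shorter paths.

Step 2 and the comparison after \eqref{eq:greedy} give $\E h_i(W)=O(\Lambda)$. As $e^t\le1+2t$ on $[0,1]$, inequality \eqref{eq:gibbs} gives
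\[
\E h_i(Y)\le\Lambda+2\E h_i(W)=O(\Lambda).
\]
The terms of the lemma involving $C_v$ sum to $\E h_1(Y)$. Among the terms involving $C_u$, those with $uv$ skew contribute at most $8\Lambda$. In the others, $1/d(v)^2\le4/(d(u)d(v))$, so they contribute at most $4\E h_2(Y)$.
\end{proof}

We return to $G$ and fix $M$ for the moment. A triple $(v,u,u')$ is \emph{defective} if $u,u'$ are distinct neighbors of $v$, we have $u\notin B_v$, and at least one of $B_v+u+u'$ and $B_u+v+u'$ is not pure. Both sets are connected, contain a $k$-cycle and have more than $k$ vertices. By Lemma~\ref{lem:pure}, one of them is therefore bad. Let $q_v$ be the number of defective triples starting with $v$, divided by $d(v)^2$.

Each block carries the image of the Hamilton cycle of $F$. Let $\alpha_t^+(v)$ and $\alpha_t^-(v)$ count the neighbors of $v$ among the $t$ vertices that follow it, respectively precede it, on this cycle. Define
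\[
L_v=\frac1{2k}\sum_{\pm}\sum_{t=1}^{k-1}\E\big[\log(\alpha_t^\pm(v)+U_v)\mid M\big].
\]

\begin{lemma}\label{lem:local}
If $d=d(v)$ is sufficiently large in terms of $k$, then $L_v\le g(d)+O(q_v\log d/d)$.
\end{lemma}

\begin{proof}
Jensen's inequality, applied for each fixed $s$, and \eqref{eq:stirling} give
\[
L_v\le\Big(1-\frac1k\Big)\int_0^1\log(k+sd)\,ds=g(d)+O\Big(\frac{\log d}d\Big).
\]
So we may assume $q_v<1/4$. Then $B_v$ is pure, since otherwise $q_v\ge(d-k)(d-1)/d^2$. If $B_v$ is complete, put $(i,b)=(1,k)$; here $\alpha_t^\pm(v)=t$. Otherwise put $(i,b)=(2,k/2)$; here $\alpha_t^\pm(v)=\lceil t/2\rceil$. The second case occurs only for bipartite $F$, so $g_i(d)\le g(d)$ in both cases, by \eqref{eq:stirling}.

Call a block $B\ne B_v$ \emph{regular} if $B+v$ is pure of the same type as $B_v$. Such a block contains exactly $b$ neighbors of $v$. Let $r$ be the number of regular blocks, and let $z$ be the number of neighbors of $v$ that lie neither in $B_v$ nor in a regular block.

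If $u$ is one of these $z$ neighbors, then $(v,u,u')$ is defective for every other neighbor $u'$ of $v$. Indeed, if $B_v+u+u'$ and $B_u+v+u'$ were both pure, they would both have the type of $\{u,v,u'\}$, and $B_u$ would be regular. Hence $z\le2dq_v\le d/2$.

Let $A$ be the number of kept regular blocks. It is uniform on $\{0,\dots,r\}$, and
\[
\E[U_v\mid A]=bA+z\,\frac{A+1}{r+2}.
\]
For $\alpha\ge1$ we have $\frac{A+1}{\alpha+bA}\le\frac1b+\frac1{A+1}$. Also $d/2\le d-z\le b(r+1)$. Jensen's inequality now gives
\begin{align*}
\E\log(\alpha+U_v)&\le\E\log(\alpha+bA)+\log\Big(1+\frac z{r+2}\,\E\frac{A+1}{\alpha+bA}\Big)\\
&\le\E\log(\alpha+bA)+\log\frac d{d-z}+O\Big(\frac{z\log d}{d^2}\Big).
\end{align*}
The number $d-z$ equals $k(r+1)-1$ if $i=1$, and $k(r+1)/2$ if $i=2$. By \eqref{eq:ideal} and the estimate for $g_i'$ in \eqref{eq:stirling},
\[
L_v\le g_i(d-z)+\Big(1-\frac1k\Big)\log\frac d{d-z}+O\Big(\frac{z\log d}{d^2}\Big)=g_i(d)+O\Big(\frac{z\log d}{d^2}\Big).
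\]
Since $z\le2dq_v$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We take $d_0\ge3k$. For now we assume only that $p\ge3$, and allow arbitrary degrees.

Condition on $\phi_{>j}$. Let $Y$ list the Hamilton cycle of the $j$th block, from a uniform starting point and in a uniform direction. Let $\Lambda_j=D(Y\|W)$, where $W$ is the greedy path in $G_j$. Thus $\Lambda_j$ is a function of the history. By concavity, the entropy of $Y$ is at least that of $\phi_j$. Using \eqref{eq:greedy} and averaging over the history, we get
\[
H(\phi_j\mid\phi_{>j})-\log(jk)\le\sum_{t=1}^{k-1}\E\log|N_{G_j}(Y_t)\setminus\{Y_1,\dots,Y_{t-1}\}|-\E\Lambda_j.
\]
Given $M$ and the history, $Y_t$ is uniform in $G_j$ and independent of the direction. If $Y_t=v$, the set in the $t$th term has size $\alpha_{k-t}^\pm(v)+|N_{G_j}(v)\setminus B_v|$. So \eqref{eq:chain} and Lemma~\ref{lem:average} yield
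\begin{equation}\label{eq:main}
\log Z(G)\le\sum_v\E L_v-\sum_j\E\Lambda_j.
\end{equation}

Next apply Lemma~\ref{lem:stability} to $Y$ in $G_j$. Given the history, $Y_1$ is independent of $M$, so $C_v$ has the conditional law of $B_v$. Since $d_{G_j}(v)\le d_G(v)$, we obtain
\[
\frac1{jk}\,\E\sum_{\substack{(v,u,u')\text{ defective}\\ v,u,u'\in V(G_j)}}\frac1{d_G(v)^2}=O(\E\Lambda_j).
\]
Given $M$, a triple lies in $G_j$ with probability at least $(j)_3/(p)_3$. Also $\sum_{j=1}^p(j)_3/j=(p)_3/3$. Summing over $j$ therefore gives
\begin{equation}\label{eq:defects}
\sum_v\E q_v=O\Big(\sum_j\E\Lambda_j\Big).
\end{equation}

We use Lemma~\ref{lem:local} at vertices of degree at least $d_0$, and the trivial bound $L_v\le\log d_0$ at the others. For large enough $d_0$, inequalities \eqref{eq:main} and \eqref{eq:defects} give
\begin{equation}\label{eq:final}
\log Z(G)\le\sum_{v:\,d(v)\ge d_0}g(d(v))+\sum_{v:\,d(v)<d_0}\log d_0-\frac12\sum_j\E\Lambda_j.
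\end{equation}
This proves \eqref{eq:exact}.

If equality holds in \eqref{eq:exact}, then $\Lambda_p=0$, so $G$ has no open path. By Lemma~\ref{lem:pure}, every component is pure. Each component has an $F$-factor, so its order is divisible by $k$. For the same reason, bipartite components are balanced and occur only if $F$ is bipartite. When $F$ is bipartite, a complete component makes the inequality strict, by \eqref{eq:attained} and because $f_1(d)<f_2(d)$ for large $d$. The converse follows from \eqref{eq:attained}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By \eqref{eq:stirling}, we may assume that $g$ is increasing and strictly concave on $[d_0,\infty)$. Its tangent at $d$ is at least $g(d)-O(1)$ on $[0,\infty)$, and this exceeds $\log d_0$ for large $d$. Bounding each vertex term in \eqref{eq:final} by this tangent gives $\log Z(G)\le ng(d)$, with equality only if $G$ is $d$-regular. The equality case of Theorem~\ref{thm:exact} finishes the proof.
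\end{proof}

\subsection{Clique factors}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Put $s_v=d(v)+1\ge k$ and $\varphi(s)=g_1(s-1)$, with $\varphi(0)=0$. We prove $\log Z(G)\le\sum_v\varphi(s_v)$ by induction on $p$, starting from the graph with no vertices.

Let $X=\phi_p$, and let $B$ be its block. Put $j_v=|N(v)\cap B|$ for $v\notin B$, and $j_v=0$ for $v\in B$. The chain rule gives $\log Z(G)=H(X)-\log n+\E\log Z(G-B)$. By induction, it suffices to show that
\begin{equation}\label{eq:step}
H(X)-\log n\le\sum_v\Big(\frac kn\varphi(s_v)+\E[\varphi(s_v)-\varphi(s_v-j_v)]\Big).
\end{equation}

The coordinates of $X$ are uniform and exchangeable. Since $B$ is a clique, $\E j_v=k(s_v-k)/n$. Put $\delta_t(j)=j/k-(j)_t/(k)_t$. For $1\le t<k$,
\[
\Pr[v\text{ is adjacent to }X_1,\dots,X_t]=\frac{k-t}n+\E\frac{(j_v)_t}{(k)_t}=\frac{s_v-t}n-\E\delta_t(j_v).
\]
Apply \eqref{eq:gibbs} with the weights $1/(s_v-t)$ on the common neighborhood of $X_1,\dots,X_t$. This gives
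\[
H(X_{t+1}\mid X_1,\dots,X_t)\le\sum_v\Big(\frac{\log(s_v-t)}n-\frac{\E\delta_t(j_v)}{s_v-t}\Big).
\]
By the definition of $f_1$, we have $\sum_{t=1}^{k-1}\log(s-t)=s\varphi(s)-(s-k)\varphi(s-k)$. Summing over $t$, we get
\[
H(X)-\log n\le\sum_v\bigg(\frac kn\varphi(s_v)+\E\bigg[\frac{j_v}k\big(\varphi(s_v)-\varphi(s_v-k)\big)-\sum_{t=1}^{k-1}\frac{\delta_t(j_v)}{s_v-t}\bigg]\bigg).
\]
As $G-B$ has a $K_k$-factor, $s_v-j_v\ge k$. So \eqref{eq:step} follows if, for $0\le j\le k$ and $s\ge k+j$,
\[
\frac jk\big(\varphi(s)-\varphi(s-k)\big)-\big(\varphi(s)-\varphi(s-j)\big)\le\sum_{t=1}^{k-1}\frac{\delta_t(j)}{s-t}.
\]

Both sides vanish for $j\in\{0,k\}$. Otherwise put $S=\sum_{t=0}^{j-1}1/(s-t)$. By Proposition~\ref{prop:convex}, the left side is at most $\frac jk\sum_{t=0}^{k-1}\frac1{s-t}-S$. It remains to check that
\[
\frac j{ks}+\sum_{t=1}^j\frac{(j)_t}{(k)_t}\cdot\frac1{s-t}\le S.
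\]
The first term is at most $S/k$. We have $(j)_t/(k)_t\le(j+1-t)/(j+1)$, and these upper bounds decrease in $t$ and have mean $1/2$. By Chebyshev's sum inequality and $s-j\ge k$, the sum is at most $\frac12\sum_{t=1}^j\frac1{s-t}\le\frac{k+1}{2k}S$. Finally, $\frac1k+\frac{k+1}{2k}\le1$ because $k\ge3$.
\end{proof}

\subsection{General connected graphs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Conditioned on the history, $(G_j,\phi_j)$ is a template with uniform $\lambda$. By the definition of $\kappa(F)$,
\[
H(\phi_j\mid\phi_{>j})-\log(jk)\le\log\kappa(F)+\E\,\frac{k-1}{jk}\sum_{v\in V(G_j)}\log d_{G_j}(v).
\]
Put $a_v=|N(v)\cap B_v|$. Then \eqref{eq:chain} and Lemma~\ref{lem:average} give
\[
\log Z(G)\le p\log\kappa(F)+\Big(1-\frac1k\Big)\sum_v\E\log(a_v+U_v).
\]
Given $M$ and $s$, a block with $t\ge1$ neighbors of $v$ contributes $t\xi$ to $U_v$, where $\xi$ is Bernoulli with mean $s$. Replace this by a sum $\xi_1+\dots+\xi_t$ of independent copies of $\xi$. The sum is the average of the variables $t\xi_i$, so by concavity the expected logarithm does not decrease.

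After all these replacements, and averaging over $s$, the variable $a_v+U_v$ becomes uniform on $\{a_v,\dots,d(v)\}$. As $1\le a_v\le\min\{d(v),k-1\}$, we get $\E\log(a_v+U_v)\le\log\beta(d(v))$. This proves the inequality in (i). The other assertions of (i) follow from Proposition~\ref{prop:blowup} and $\beta(d)=(1+o(1))d/e$.

For (ii), put $d=2m/n$, and let $\bar d_j$ be the average degree of $G_j$. The definition of $\kappa'(F)$ bounds the $j$th term of \eqref{eq:chain} by $\log\kappa'(F)+(k-1)\E\log\bar d_j$. Since $d\le pk$,
\[
\E\bar d_j\le k-1+\frac{j-1}{p-1}\,d\le2k+\frac{j-1}p\,d.
\]
Hence $\frac1p\sum_j\E\log\bar d_j\le\int_0^1\log(2k+sd)\,ds=\log(d/e)+o(1)$. This is the upper bound, and Proposition~\ref{prop:blowup} gives the lower bound.
\end{proof}

\section{Evaluating the constant}\label{sec:values}

Fix a template $(R,X)$ and a random spanning tree $T$ of $F$ with expected degree vector $x$. Let $\mu_i$ be the law of $X_i$, let $\nu_{ij}$ be the law of $(X_i,X_j)$, and put $D_i=D(\mu_i\|\lambda)$.

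Root $T$ at a uniform vertex, let $I$ be a uniform non-root vertex, and let $J$ be its parent. Then $I$ is uniform on $[k]$, the pair $\{I,J\}$ is a uniform edge of $T$, and
\[
\Pr[J=j]=\frac{w_j}{k-1},\qquad\text{where }w_j=x_j-1+\frac1k.
\]
The mixture $\bar\nu=\E\nu_{IJ}$ has first marginal $\lambda$ and second marginal $\eta=\sum_jw_j\mu_j/(k-1)$. Put $D_{ij}=D(\nu_{ij}\|\bar\nu)$. By data processing,
\begin{equation}\label{eq:ends}
D_{ij}\ge D_i\qquad\text{and}\qquad D_{ij}\ge D(\mu_j\|\eta).
\end{equation}

\begin{lemma}\label{lem:tree}
The value $\Phi=\Phi(R,X)$ satisfies
\begin{align}
\Phi&\le\sum_i(x_i-1)D_i-(k-1)\E D_{IJ},\label{eq:tree}\\
\Phi&\le\sum_i(x_i-2+1/k)D_i,\label{eq:tail}\\
\Phi&\le(k-1)D(\eta\|\lambda)-\frac1k\sum_iD_i.\label{eq:head}
\end{align}
\end{lemma}

\begin{proof}
Conditioning each coordinate only on its parent in $T$ gives
\[
H(X)\le\sum_{ij\in E(T)}H(\nu_{ij})-\sum_i(d_T(i)-1)H(\mu_i).
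\]
Subtract $kH(\lambda)=-\sum_i\E\log\lambda(X_i)$ and average over $T$. The result is
\[
H(X)-kH(\lambda)\le\sum_i(x_i-1)D_i-(k-1)\E D(\nu_{IJ}\|\lambda\otimes\lambda).
\]
The last expectation equals $\E D_{IJ}+D(\bar\nu\|\lambda\otimes\lambda)$. Under $\bar\nu$, if the first coordinate is $v$, then the second lies in $N_R(v)$. Hence $D(\bar\nu\|\lambda\otimes\lambda)\ge-\sum_v\lambda(v)\log\lambda(N_R(v))$, which proves \eqref{eq:tree}.

The first bound in \eqref{eq:ends} now gives \eqref{eq:tail}. The second gives \eqref{eq:head}, because $\sum_jw_jD(\mu_j\|\eta)=\sum_jw_jD_j-(k-1)D(\eta\|\lambda)$.
\end{proof}

Composing $X$ with a uniform automorphism of $F$ preserves $\lambda$ and does not decrease $H(X)$. We may therefore assume that the law of $X$ is invariant under $\Aut(F)$. We prove the three parts of Theorem~\ref{thm:values} in reverse order.

\begin{proof}[Proof of Theorem~\ref{thm:values}(iii)]
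By \eqref{eq:head} and data processing,
\[
\Phi\le(k-1)D(J\|I)=\sum_iw_i\log w_i+(k-1)\log\frac k{k-1}\le\sum_ix_i\log x_i+1.
\]
Minimizing over $x$ gives the upper bound. The lower bound is Proposition~\ref{prop:tau}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(ii)]
Let $\nu$ be the common value of $\nu_{ij}$ for $i$ in the side of size $a$ and $j$ in the other side. Let $\nu^*$ be its transpose, so that $\bar\nu=(a\nu+b\nu^*)/k$. The sums of $x_i-1$ over the two sides are $b-1$ and $a-1$. By \eqref{eq:tree} and \eqref{eq:ends},
\begin{equation}\label{eq:biclique}
\Phi\le\Big(b-1-\frac{(k-1)a}k\Big)D(\nu\|\bar\nu)+\Big(a-1-\frac{(k-1)b}k\Big)D(\nu^*\|\bar\nu).
\end{equation}

If $R$ is a single edge, then each coordinate determines $X$, and every step leading to \eqref{eq:biclique} is an equality. In that case, let the two homomorphisms have probabilities $(1\pm y)/2$. With $t=\theta y$ and $h$ the binary entropy, the common value is
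\[
\xi(y)=h\Big(\frac{1+y}2\Big)-kh\Big(\frac{1+t}2\Big)-(k-1)\Big(\frac{1+t}2\log\frac{1-t}2+\frac{1-t}2\log\frac{1+t}2\Big).
\]
For general $R$, the laws $\nu$, $\nu^*$ and $\bar\nu$ induce the same law on unordered pairs. Conditioning on the unordered pair writes the right side of \eqref{eq:biclique} as an average of values $\xi(y)$, with loops contributing $0=\xi(0)$. Thus $\log\kappa(K_{a,b})=\max_{0\le y\le1}\xi(y)$.

Expanding the logarithms gives the stated series. If $(4k-3)\theta^2>1$, its first coefficient is positive, so $\kappa>1$. Otherwise no coefficient is positive, since $4r(k-1)+1\le(4k-3)^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}(i)]
Let $\psi(u)=(1+u)\log(1+u)-u$. The function $\psi(u)/u^2=\int_0^1\frac{1-t}{1+tu}\,dt$ is positive and decreasing on $[-1,\infty)$.

The numbers $2-x_i$ lie in $[0,1]$ and sum to $2$. Define a function $u$ on $V(R)$ by
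\[
\frac12\sum_i(2-x_i)\mu_i=(1+u)\lambda.
\]
Then $\E_\lambda u=0$ and $-1\le u\le k/2-1$. Moreover, $\eta=(1-u/c)\lambda$ with $c=(k-1)/2$. Averaging \eqref{eq:tail} and \eqref{eq:head} and using the convexity of $D$, we get
\[
\Phi\le\E_\lambda\big[c\,\psi(-u/c)-\psi(u)\big].
\]
The ratio $c\,\psi(-u/c)/\psi(u)$ increases with $u$. At $u=k/2-1$, it is at most $1$ exactly when
\[
k\log(k/2)+\log(k-1)\ge2k-4.
\]
This holds at $k=6$, and the difference of the two sides increases from there. So $\Phi\le0$ for $k\ge6$.

A connected graph on at most five vertices with no Hamilton path has a vertex whose removal leaves at least three components, as one sees by considering a longest path. Our hypothesis excludes such a vertex. Since a template for $F$ is a template for each connected spanning subgraph, it remains to treat the paths $12\dots k$ with $k\le5$. Part (ii) covers $k=2$ and $k=3$.

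For $k=4$, symmetry gives $\mu_1=\mu_4=(1+u)\lambda$ and $\mu_2=\mu_3=(1-u)\lambda$. By \eqref{eq:tail}, we have $2\Phi\le\E_\lambda[\psi(-u)-3\psi(u)]$. This is at most $0$, since for $|u|\le1$ we have $\psi(-u)\le u^2$ and $\psi(u)\ge\psi(1)u^2\ge u^2/3$.

For $k=5$, put $z=\eta/\lambda=1-u/2\in[1/4,3/2]$ and $D_j'=D(\mu_j\|\eta)=D_j-\E_{\mu_j}\log z$. By symmetry and \eqref{eq:ends},
\begin{align*}
20\,\E D_{IJ}&=8D_{12}+2D_{21}+6D_{23}+4D_{32}\\
&\ge(3D_1+5D_2')+2D_1'+(2D_2+4D_3')+(D_3+3D_2').
\end{align*}
We have $\mu_1=(3-2z)\lambda$, $2\mu_1+8\mu_2+4\mu_3=(2+12z)\lambda$ and $\E_\lambda z=1$. So \eqref{eq:tree} gives $5\Phi\le-\E_\lambda\chi(z)$, where
\[
\chi(z)=5\psi(2-2z)-(2+12z)\log z+14(z-1),\qquad
\chi''(z)=\frac{2(22z^2-20z+3)}{z^2(3-2z)}.
\]
Thus, for some $z_0\in(1/4,1)$, the function $\chi$ is concave on $[1/4,z_0]$ and convex on $[z_0,3/2]$. It is nonnegative on the second interval because $\chi(1)=\chi'(1)=0$. It is then nonnegative on the first, because $\chi(1/4)=\frac{25}2\log\frac52+5\log4-18>0$. Hence $\Phi\le0$.
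\end{proof}

\section{Concluding Remarks}\label{sec:end}

Theorem~\ref{thm:general}(ii) does not cover bounded average degree or positive edge density. In those ranges, Corollary~\ref{cor:exact} determines $N_F(n,m)$ only for Hamiltonian $F$, large average degree and suitable divisibility. We also have no closed form for $\kappa(F)$ or $\kappa'(F)$ in general.

\begin{problem}
Are the suprema defining $\kappa(F)$ and $\kappa'(F)$ always attained?
\end{problem}

The example showing that Theorem~\ref{thm:exact} needs a degree condition comes from the competition between cliques and complete bipartite graphs. For non-bipartite $F$ there is no such competition, and we expect Theorem~\ref{thm:clique} to extend.

\begin{conjecture}
If $F$ is Hamiltonian and not bipartite, then \eqref{eq:exact} holds for every graph $G$.
\end{conjecture}

\end{document}
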